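\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}

\title{$\ell_p$ Column Subset Selection from One Projection\\ and a Fast PTAS of Rank $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mahankali and Woodruff showed that, for $1\le p<2$, a polynomial time algorithm can select $\widetilde O(k)\log d$ columns of an $n\times d$ matrix whose span is within a factor $\widetilde O(k^{1/p-1/2})$ of the best entrywise $\ell_p$ rank-$k$ approximation. We give a one-page proof that uses only an orthogonal projection, H\"older's inequality and Markov's inequality. It yields $O(k\log d)$ columns and the factor $O(k^{|1/p-1/2|})$ for every $p\ge1$, with no logarithmic loss in $k$.

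We also give a short, independent proof of their second theorem, a $(1+\eps)$-approximation in time $2^{\poly(k/\eps)}+\poly(nd)$. Their output has rank at most $3k$, and ours has rank at most $k$.
\end{abstract}

\section{Introduction}

Low rank approximation replaces a matrix $A\in\R^{n\times d}$ by a product of two thin factors. When the data contain outliers, it is natural to measure the error in the entrywise norm $\|M\|_p=(\sum_{i,j}|M_{ij}|^p)^{1/p}$ with $p<2$. The benchmark is then
\[
\OPT=\min_{\mathrm{rank}(L)\le k}\|A-L\|_p .
\]
Computing it is NP-hard for $p=1$ \cite{GV18}, and approximation algorithms have been developed along two lines.

The first is \emph{column subset selection}, where the left factor must consist of columns of $A$. Early algorithms lost a factor of at least $k^{1/p}$ \cite{SWZ17,CGKLPW17,DWZZR19,SWZ19}. Mahankali and Woodruff \cite{MW21} reduced this to $\widetilde O(k^{1/p-1/2})$ and showed that the exponent is optimal. Their proof rests on subspace embeddings obtained by sampling with Lewis weights. Woodruff and Yasuda \cite{WY23} later treated $p>2$, also with Lewis weights. They gave a second argument for $p=1$ that uses coresets for L\"owner--John ellipsoids and groups the columns by their error. The spanning sets needed there can now be found by local search \cite{BMV23}, but that argument does not give the exponent $1/p-1/2$ when $p>1$.

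\begin{center}
\emph{\textbf{Question 1:} Does the optimal exponent have an elementary proof, for all $p$ at once?}
\end{center}

The second line allows arbitrary factors and aims for the ratio $1+\eps$. Ban et al.\ \cite{BBBKLW19} reached it in time $n^{\poly(k/\eps)}$. The running time was lowered to $2^{\poly(k/\eps)}+\poly(nd)$ in \cite{MW21}, with output rank $3k$. That proof combines median estimators for $p$-stable sketches, randomized rounding of a linear program, and a separate $\poly(k)$-approximation algorithm.

\begin{center}
\emph{\textbf{Question 2:} Can the fast scheme be obtained without these tools, and with rank $k$?}
\end{center}

\subsection{Our Results}

We answer both questions affirmatively. No result of \cite{MW21} is used in our proofs.

\subsubsection{Column Subset Selection}

The main result is Theorem \ref{thm:css}: in polynomial time, $O(k\log d)$ columns can be found that give a $23\,k^{|1/p-1/2|}$-approximation. It implies the column subset selection theorem of \cite{MW21} and improves both of its bounds (Table \ref{tab:css}). Its proof, in Section \ref{sec:css}, cites nothing. For completeness, Appendix \ref{app:lower} gives a short proof that the exponent is optimal for $p\le2$.

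\begin{table}[h]
\centering
\begin{tabular}{|llll|}
\hline
Source & Range & Columns & Approximation factor\\
\hline
\cite{SWZ19} & $p=1$ & $O(k\log d)$ & $O(k\log k)$\\
\cite{MW21} & $1\le p<2$ & $O(r\log d)$ & $O(r^{1/p-1/2}\log^{1/p}k)$\\
\cite{WY23} & $p=1$ & $O(k\log\log k\,\log^2 d)$ & $O(\sqrt{k\log\log k})$\\
\cite{WY23} & $2\le p\le\infty$ & $O(k\log d)$ & $O(k^{1/2-1/p})$\\
\hline
Theorem \ref{thm:css} & $1\le p\le\infty$ & $O(k\log d)$ & $O(k^{|1/p-1/2|})$\\
\hline
\end{tabular}
\caption{Polynomial time column subset selection. Here $r=k\log k$ for $p=1$, and $r=k\log k(\log\log k)^2$ for $1<p<2$.}
\label{tab:css}
\end{table}

\subsubsection{General Low Rank Approximation}

For $1\le p\le2$, Theorem \ref{thm:ptas} finds a matrix of rank at most $k$ and error at most $(1+\eps)\OPT$ in time $2^{\poly(k/\eps)}+\poly(nd)$. It implies both approximation schemes of \cite{MW21}: the one with rank $3k$, and the one with rank $k$ and an extra additive error. We know of no earlier proof of this guarantee in this running time. The conditional hardness results of \cite{MW21} are not revisited here.

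\subsection{Our Techniques}

\subsubsection{Column Subset Selection}

\paragraph{The Existing Framework.}
Our algorithm is essentially that of \cite{CGKLPW17,SWZ19,MW21}: sample columns uniformly, discard the columns that the sample fits best, and repeat. As in those papers, symmetry reduces the analysis to showing that most members of a small set of columns lie close to the span of the others. Earlier proofs do this by constructing a good subset of that set.

\paragraph{One Projection.}
We construct no subset. Write $2k$ columns as $L+E$ with $L$ of rank at most $k$, and multiply by the orthogonal projection $Q$ onto $\ker L$. This removes $L$. Each column of the product is an approximate linear dependence among the given columns, and the dependences are nontrivial because $Q$ has trace at least $k$. Their total error is $\|EQ\|_p$, and comparing $\ell_p$ with $\ell_2$ on each row of $E$ produces the exponent $|1/p-1/2|$. The numbers $1-Q_{jj}$ are the leverage scores of $L$, and the bound on their sum is standard; see \cite{CLMMPS15} for its use with uniform sampling.

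\paragraph{No Logarithmic Loss.}
Setting aside the columns of largest error is an idea from \cite{SWZ19}, and \cite{WY23} showed how to avoid the factor $\log k$ that it costs there. Here a sample may contain such columns, because the analysis simply does not use them. Each column error is then charged at most eight times.

\subsubsection{General Low Rank Approximation}

We give a step that turns any rank-$k$ matrix $B$ into a rank-$k$ matrix of error $\OPT+\delta\|A-B\|_p$, and we iterate it starting from the SVD. The step samples rows and guesses an unknown factor on those rows only. Stochastic gradient descent then recovers each column of the other factor. Its guarantee holds in expectation, so it can be summed over the columns without a union bound.

Guessing a solution on a sample goes back to \cite{AKK95}, and \cite{BBBKLW19,MW21} guess a sketched factor after subtracting a crude approximation. Sampling by residuals and well-conditioned bases comes from \cite{Cla05,DDHKM09}. The gradient descent analysis is the standard one \cite{NY83,Zin03}. Anderson, Bakshi and Hopkins \cite{ABH26} also keep the rank at $k$ by searching near a warm start with the help of Auerbach bases. Their scheme is for even $p$ and takes time $(nd)^{\poly(k/\eps)}$.

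\subsection{Paper Outline}

Section \ref{sec:css} proves the main theorem, Section \ref{sec:ptas} gives the approximation scheme, and Appendix \ref{app:lower} gives the lower bound. The three proofs are independent of each other.

\section{Column Subset Selection via a Kernel Projection}\label{sec:css}

\subsection{Preliminaries: Notation and a Dependence Lemma}

We write $M^i$ for a row of $M$, $M_j$ for a column, and $M_S$ for the columns indexed by $S$. Matrix norms are entrywise, and $\dist(x,M)=\min_y\|x-My\|_p$. As in \cite{MW21}, we work with real arithmetic and treat $\ell_p$ regression and the SVD as polynomial time primitives. In this section $1\le p\le\infty$, and
\[
\gamma=|1/p-1/2|,\qquad K=2(2k)^{\gamma}.
\]

\begin{lemma}[An Approximate Dependence]\label{lem:dep}
Let $B=L+E$ have $2k$ columns, where $\mathrm{rank}(L)\le k$ and $\|E_j\|_p\le\theta$ for every $j$. Then some column of $B$ is within $\ell_p$ distance $K\theta$ of the span of the other columns.
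\end{lemma}

\begin{proof}
Put $m=2k$, and let $Q$ be the orthogonal projection of $\R^m$ onto $\ker L$. Then $BQ=EQ$, every $Q_{jj}$ is nonnegative, and $\sum_jQ_{jj}=\dim\ker L\ge k$. Since $Q$ does not increase the $\ell_2$ norm, comparing $\ell_p$ with $\ell_2$ in $\R^m$ gives $\|xQ\|_p\le m^\gamma\|x\|_p$ for every row vector $x$. Hence $\|EQ\|_p\le m^\gamma\|E\|_p\le m^{\gamma+1/p}\theta$.

Let $\rho$ be the least distance from a column of $B$ to the span of the others. The vector $(BQ)_j$ is $Q_{jj}B_j$ plus a combination of the other columns, so its norm is at least $Q_{jj}\rho$. By H\"older's inequality,
\[
k\rho\le\sum_j\|(EQ)_j\|_p\le m^{1-1/p}\|EQ\|_p\le m^{1+\gamma}\theta=kK\theta .\qedhere
\]
\end{proof}

\subsection{Algorithm and Analysis}

\begin{algorithm}[h]
\caption{Select columns by uniform sampling and halving.}\label{alg:css}
\begin{algorithmic}
\State $S\gets\emptyset$, $T\gets[d]$
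\While{$T\neq\emptyset$}
\State Draw $\lceil2\log_2(2d)\rceil$ samples $H$, each consisting of $16k$ independent uniform elements of $T$.
\State Score each $H$ by the $\lceil|T|/2\rceil$-th smallest of the values $\dist(A_j,A_H)$, $j\in T$.
\State Add a sample $H$ of lowest score to $S$.
\State Delete from $T$ the $\lceil|T|/2\rceil$ indices $j$ with smallest $\dist(A_j,A_H)$.
\EndWhile
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main Theorem]\label{thm:css}
Let $A\in\R^{n\times d}$, $k\ge1$ and $1\le p\le\infty$. Algorithm \ref{alg:css} runs in time $\poly(ndk)$ and returns at most $16k(\lfloor\log_2d\rfloor+1)$ columns. With probability at least $1-\frac1{4d}$,
\[
\min_V\|A-A_SV\|_p\le 8^{1/p}K\cdot\OPT\le 23\,k^{|1/p-1/2|}\cdot\OPT .
\]
\end{theorem}

\begin{proof}
There are $\lfloor\log_2d\rfloor+1\le d$ rounds, which gives the size and the running time. Write $A=L+E$ with $L$ optimal. Put $e_j=\|E_j\|_p$, and number the columns so that $e_1\ge\dots\ge e_d$.

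\emph{One round.} Let $t=|T|$ and $\theta=e_{\lceil t/8\rceil}$. Call $j$ \emph{heavy} if $e_j>\theta$. Fewer than $t/8$ indices are heavy.

Draw $j_0,j_1,\dots,j_{16k}$ independently and uniformly from $T$. Call a position in this list \emph{far} if its column is at distance more than $K\theta$ from the span of the columns in the other positions. Fewer than $2k$ positions are far and hold an index that is not heavy, since $2k$ such positions would contradict Lemma \ref{lem:dep}. By symmetry among the positions,
\[
\Pr[\text{position $0$ is far}]\le\frac18+\frac{2k}{16k+1}<\frac14 .
\]
Thus for $H=(j_1,\dots,j_{16k})$, the expected fraction of $j\in T$ with $\dist(A_j,A_H)>K\theta$ is below $1/4$. By Markov's inequality, $H$ has score at most $K\theta$ with probability at least $1/2$. So, except with probability $1/(4d^2)$, every column deleted in this round is within $Ke_{\lceil t/8\rceil}$ of the span of $A_S$. By a union bound, this holds in all rounds with probability at least $1-\frac1{4d}$.

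\emph{The total error.} Label the columns $d,d-1,\dots,1$ in order of deletion. The column labelled $s$ is deleted in a round with $t\ge s$, so its error is at most $Ke_{\lceil t/8\rceil}\le Ke_{\lceil s/8\rceil}$. Each index occurs at most eight times among the values $\lceil s/8\rceil$. The total error is therefore at most $8^{1/p}K\|(e_1,\dots,e_d)\|_p=8^{1/p}K\cdot\OPT$. Finally, $8^{1/p}K\le16\sqrt2\,k^\gamma<23\,k^\gamma$.
\end{proof}

\section{A Rank-$k$ $(1+\eps)$-Approximation in FPT Time}\label{sec:ptas}

\subsection{Preliminaries: Coordinates and Sampled Regression}

Now let $1\le p\le2$, and abbreviate $\|\cdot\|_p$ to $\|\cdot\|$. In this range $\|P\|_2\le\|P\|$, and H\"older's inequality gives $\|PP'\|\le\|P\|\,\|P'\|$. We delete all zero rows and columns of $A$, which does not change $\OPT$. We use two classical facts.

\begin{fact}[Well-Conditioned Bases]\label{fact:bases}
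(a) \emph{(Auerbach)} Every finite-dimensional normed space has a basis of unit vectors in which each coefficient of a vector $z$ is at most the norm of $z$ in absolute value.

(b) \emph{\cite[Theorem 4]{DDHKM09}} For a given subspace of $\R^n$ of dimension at most $k$, one can compute in polynomial time a basis matrix $X$ with $\|X\|\le k^{3/2}$ and $\|a\|_\infty\le\|Xa\|$ for all $a$.
\end{fact}

Given $B$ of rank at most $k$, apply (b) to its column space and its row space to write $B=XGY$. Pad with zeros so that $G$ is $k\times k$. For $W\in\R^{n\times k}$ and $R\in\R^{k\times d}$, put
\[
\Xb=\begin{pmatrix}X&W\end{pmatrix},\qquad
\Yb=\begin{pmatrix}Y\\R\end{pmatrix},\qquad
\Lambda_0=\begin{pmatrix}G&0\\0&0\end{pmatrix}\in\R^{2k\times2k}.
\]
Whatever $W$ and $R$ are, $B=\Xb\Lambda_0\Yb$.

\begin{lemma}[Coordinates Near $B$]\label{lem:coord}
Suppose $\mathrm{rank}(L)\le k$ and $\|L-B\|\le2$. Then $L=\Xb\Lambda\Yb$ for some $W,R,\Lambda$ with $\|W\|,\|R\|\le k$, $\mathrm{rank}(\Lambda)\le k$ and $\|\Lambda-\Lambda_0\|\le32k^4$.
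\end{lemma}

\begin{proof}
We work without the padding and add it at the end. Take an Auerbach basis of the quotient space $(\col B+\col L)/\col B$, and lift it to unit vectors, which form the columns of $W$. If $z=Xa+Wb$, then $\|b\|_\infty\le\|z\|$, and hence $\|a\|_\infty\le\|Xa\|\le(k+1)\|z\|$. Construct $R$ in the same way from the row spaces.

The columns of $\Xb$ and the rows of $\Yb$ are independent, and their spans contain the columns and rows of $L$. So $L=\Xb\Lambda\Yb$ with $\mathrm{rank}(\Lambda)=\mathrm{rank}(L)$. Apply the coefficient bound to each column of $L-B=\Xb(\Lambda-\Lambda_0)\Yb$. This shows that every row of $(\Lambda-\Lambda_0)\Yb$ has norm at most $2(k+1)$. Applying it to these rows bounds each of the at most $4k^2$ entries of $\Lambda-\Lambda_0$ by $2(k+1)^2\le8k^2$.
\end{proof}

\begin{lemma}[Regression from Sampled Rows]\label{lem:sgd}
Let $\pi$ be a positive probability vector on $[n]$, and let $\Gamma$ be a matrix with $\|\Gamma^i\|_2\le N\pi_i^{1/p}$ for all $i$, where $N\ge1$. Let $\|b\|\le\beta$, and let $\mathcal K$ be a nonempty closed convex subset of $\{y:\|y\|_2\le\beta\}$. Put $F(y)=\|b-\Gamma y\|^p$. Reading $\Gamma$ only in $m$ rows drawn independently from $\pi$, projected stochastic gradient descent returns $\widehat y\in\mathcal K$ with
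\[
\E F(\widehat y)-\min_{\mathcal K}F\le 8N^2\beta^p/\sqrt m .
\]
\end{lemma}

\begin{proof}
Set $\sigma=4N^2\beta^{p-1}$ and $\eta=2\beta/(\sigma\sqrt m)$, and start at any $y_1\in\mathcal K$. At step $t$, let $i$ be the sampled index and $e=b-\Gamma y_t$. Put
\[
g_t=-p\,\pi_i^{-1}|e_i|^{p-1}\mathrm{sgn}(e_i)\,(\Gamma^i)^{\top},
\]
and let $y_{t+1}$ be the Euclidean projection of $y_t-\eta g_t$ onto $\mathcal K$. Given $y_t$, the mean of $g_t$ is a subgradient of $F$ at $y_t$. Also $\|e\|\le\beta+N\beta\le2N\beta$. Since $0\le2-2/p\le1$, Jensen's inequality gives
\[
\E\big[\|g_t\|_2^2\mid y_t\big]\le4N^2\sum_i\pi_i\big(|e_i|^p/\pi_i\big)^{2-2/p}\le4N^2\|e\|^{2p-2}\le\sigma^2 .
\]
For a minimizer $y^*$, it follows that
\[
\E\|y_{t+1}-y^*\|_2^2\le\E\|y_t-y^*\|_2^2-2\eta\,\E[F(y_t)-F(y^*)]+\eta^2\sigma^2 .
\]
Sum over $t$, and let $\widehat y$ be the average of $y_1,\dots,y_m$. By convexity, its expected excess is at most $2\beta^2/(\eta m)+\eta\sigma^2/2=2\beta\sigma/\sqrt m$.
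\end{proof}

\subsection{Algorithm and Analysis}

\begin{algorithm}[h]
\caption{Improve a matrix $B$ of rank at most $k$, given $\delta\in(0,1)$.}\label{alg:refine}
\begin{algorithmic}
\State If $A=B$, return $B$. Otherwise scale so that $C=A-B$ has norm $1$, and undo the scaling at the end.
\State Compute $X,Y,\Lambda_0$. Set $r_i=\|C^i\|+\|X^i\|$, $c_j=\|C_j\|+\|Y_j\|$ and $\pi_i=r_i^p/\|r\|^p$.
\State Set $\kappa=40k^4$, $M=\lceil8\kappa^3/\delta\rceil$, $N=2M\kappa^2$ and $m=M^{14}$. Draw $i_1,\dots,i_m$ independently from $\pi$.
\For{all $\Xi\in(\frac1M\Z\cap[-\kappa,\kappa])^{2k\times2k}$ and all $w_1,\dots,w_m\in(\frac1M\Z\cap[-M,M])^{1\times k}$}
\State $\Lambda\gets$ the rank-$k$ truncated SVD of $\Lambda_0+\Xi$, with ties broken by a fixed rule
\State Use $(X^{i_t}\ \ r_{i_t}w_t)(\Lambda-\Lambda_0)$ as the $t$-th sampled row of $\Gamma$.
\For{$j\in[d]$}
\State $\mathcal K_j\gets\{y\in\R^{2k}:(y_1,\dots,y_k)^\top=Y_j,\ \|y\|_2\le2Mc_j\}$
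\State $\widehat Y_j\gets$ the output of Lemma \ref{lem:sgd} for $b=C_j$, $\beta=2Mc_j$ and $\mathcal K=\mathcal K_j$
\EndFor
\State Record the candidate $U\Lambda\widehat Y$, where $U$ minimizes $\|A-U\Lambda\widehat Y\|$.
\EndFor
\State \Return the candidate of least error
\end{algorithmic}
\end{algorithm}

The weights $r_i$ and $c_j$ are positive because $A$ has no zero row or column.

\begin{lemma}[One Improvement Step]\label{lem:refine}
Algorithm \ref{alg:refine} runs in time $2^{\poly(k/\delta)}\poly(nd)$ and returns a matrix $B'$ of rank at most $k$. With probability at least $1/2$,
\[
\|A-B'\|\le\OPT+\delta\|A-B\| .
\]
\end{lemma}

\begin{proof}
The outer loop has $(2\kappa M+1)^{4k^2}(2M^2+1)^{km}=2^{\poly(k/\delta)}$ iterations, and each candidate has rank at most $k$. It remains to bound the error.

After scaling, an optimal $L$ satisfies $\|L-B\|\le\OPT+1\le2$. Take $W,R,\Lambda$ from Lemma \ref{lem:coord}. The residual is
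\begin{equation}\label{eq:res}
A-\Xb\Lambda\Yb=C-\Xb(\Lambda-\Lambda_0)\Yb ,
\end{equation}
and this identity remains true when $W,R,\Lambda$ are changed.

\emph{Rounding the optimum.} We make four changes. Throughout, the norms of $r$, $c$, $\Xb$, $\Yb$ and $\Lambda-\Lambda_0$ are at most $\kappa$, and each change adds at most $\kappa^3/M$ to the norm of \eqref{eq:res}.
\begin{enumerate}
\item Round the entries of $\Lambda-\Lambda_0$ toward zero to multiples of $1/M$, obtaining $\Xi$. Replace $\Lambda$ by the rank-$k$ truncated SVD of $\Lambda_0+\Xi$. The old $\Lambda$ has rank at most $k$ and is within $2k/M$ of $\Lambda_0+\Xi$ in $\|\cdot\|_2$. So $\Lambda$ moves by at most $4k/M$ in $\|\cdot\|_2$, and by at most $8k^2/M\le\kappa/M$ in $\|\cdot\|$.
\item Replace by zero every row $W^i$ with $\|W^i\|>Mr_i$. The corresponding row of \eqref{eq:res} now has norm at most $\|C^i\|+\kappa^2\|X^i\|\le\kappa^2r_i$. The sum of $r_i^p$ over these rows is at most $(\kappa/M)^p$, and the other rows are unchanged.
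\item Round the entries of each $W^i$ toward zero to multiples of $r_i/M$. This moves $W$ by at most $k\|r\|/M\le k(1+k^{3/2})/M\le\kappa/M$.
\item Replace by zero every column $R_j$ with $\|R_j\|>Mc_j$. The estimate is that of step 2, transposed.
\end{enumerate}
The norm of \eqref{eq:res} is now at most $\OPT+4\kappa^3/M\le\OPT+\delta/2$. None of these choices depends on the sample.

\emph{The correct guess.} Let $\Gamma=\Xb(\Lambda-\Lambda_0)$. The iteration with this $\Xi$ and with $w_t=W^{i_t}/r_{i_t}$ uses the true sampled rows of $\Gamma$. We have $\|\Gamma^i\|_2\le2Mr_i\kappa\le N\pi_i^{1/p}$ and $\Yb_j\in\mathcal K_j$. By Lemma \ref{lem:sgd}, the excess costs of the vectors $\widehat Y_j$ have expected sum at most
\[
\frac{8N^2}{\sqrt m}\sum_j(2Mc_j)^p\le\frac{8N^2(2M\kappa)^2}{M^7}=\frac{128\kappa^6}{M^3}\le\frac{\delta^2}{8}.
\]
The excess costs are nonnegative, so with probability at least $1/2$ their sum is at most $\delta^2/4\le(\delta/2)^p$. In that case
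\[
\|C-\Gamma\widehat Y\|^p\le\|C-\Gamma\Yb\|^p+(\delta/2)^p\le(\OPT+\delta)^p .
\]
The top block of $\widehat Y$ is $Y$, so \eqref{eq:res} gives $C-\Gamma\widehat Y=A-\Xb\Lambda\widehat Y$. The recorded candidate is at least as good as $\Xb\Lambda\widehat Y$.
\end{proof}

\begin{theorem}[Approximation Scheme]\label{thm:ptas}
Let $A\in\R^{n\times d}$, $k\ge1$, $1\le p\le2$ and $\eps\in(0,1)$. In time $2^{\poly(k/\eps)}+\poly(nd)$ one can compute a matrix $\widehat A$ of rank at most $k$ such that $\|A-\widehat A\|_p\le(1+\eps)\OPT$ with probability at least $0.99$.
\end{theorem}

\begin{proof}
Start with the rank-$k$ truncated SVD of $A$. Comparing $\ell_p$ with $\ell_2$ shows that its error is at most $\sqrt{nd}\cdot\OPT$. Apply Lemma \ref{lem:refine} with $\delta=\eps/4$ for $\tau=\lceil\log_2(nd)\rceil+1$ successive steps, keeping the best of $\lceil\log_2(100\tau)\rceil$ independent runs at each step. With probability at least $0.99$ all steps succeed, and the final error is at most
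\[
\Big(\frac1{1-\delta}+\delta^\tau\sqrt{nd}\Big)\OPT\le\Big(1+\frac{4\delta}3+\delta\Big)\OPT\le(1+\eps)\OPT .
\]
The time is $2^{\poly(k/\eps)}\poly(nd)$, which has the stated form because $ab\le a^2+b^2$.
\end{proof}

\appendix
\section{A Lower Bound for Column Subset Selection}\label{app:lower}

The hard instances of \cite{SWZ17,MW21} place a Gaussian matrix above an identity matrix. We keep this shape but use nearly orthogonal sign vectors, which makes their net arguments unnecessary.

\begin{theorem}[Optimality of the Exponent]
For $1\le p\le2$ and integers $s\ge k\ge1$, there is a matrix $A$ with $\OPT>0$ such that every set $S$ of at most $s$ columns satisfies
\[
\min_V\|A-A_SV\|_p\ge\frac{\sqrt k\,s^{1/p-1}}{4\sqrt{\ln(2s)}}\cdot\OPT .
\]
For $s=k\cdot\polylog(k)$, the factor is at least $k^{1/p-1/2}/\polylog(k)$.
\end{theorem}

\begin{proof}
Put $d=2s$ and $\mu=2\sqrt{k\ln d}\ge1$. By Hoeffding's inequality, two random sign vectors in $\R^k$ have inner product exceeding $\mu$ in absolute value with probability at most $2/d^2$. So some $P\in\{\pm1\}^{k\times d}$ has $|\langle P_i,P_j\rangle|\le\mu$ for all $i\ne j$. Let $A$ consist of $P$ placed above $I_d$. Then $0<\OPT\le d^{1/p}$.

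Fix $j\notin S$ and $x\in\R^S$, and let $u=P_j-P_Sx$. The vector $A_j-A_Sx$ contains $u$ and $-x$ on disjoint sets of coordinates, at most $d$ in all. Hence
\[
k=\langle P_j,u\rangle+\langle P_j,P_Sx\rangle\le\mu\big(\|u\|_1+\|x\|_1\big)\le\mu\,d^{1-1/p}\|A_j-A_Sx\|_p .
\]
At least $s$ indices lie outside $S$, so the total error is at least $s^{1/p}k\,d^{1/p-1}/\mu$. Dividing by $d^{1/p}$ gives $k\,s^{1/p-1}/(2\mu)$, as claimed.
\end{proof}

\end{document}
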